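# Tiling the 2-sphere by a spherical polyhedron and its dual: a proof by one separating hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The faces of a convex polyhedron in $S^3$, together with the faces of its dual, tile $S^2$ in two canonical ways (Fillastre–Schlenker; Ito). We prove this using one separating hyperplane and the skew-symmetry of multiplication by a pure quaternion. The proof needs no areas, Euler characteristic, covering spaces or approximation. We also determine exactly when the tilings are non-edge-to-edge, which corrects Ito's statement.

## 1. Previous results and what is new

Ito's main theorem [5] states that the faces of a convex polyhedral sphere $P\subset S^3$ and of its dual $P^*$ form two canonical, non-edge-to-edge tilings of $S^2$. The same tilings were constructed earlier by Fillastre and Schlenker [2, Proposition 2.3], who call them *flippable tilings*. Both papers were inspired by Mess [6]. Regular polyhedra give the kaleidoscope tilings of [1].

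I know of two previous proofs.

* **Ito** assembles the outward normals of $P$ into a surface and shows by Gauss–Bonnet that it is a sphere. He perturbs its Gauss map to a local homeomorphism, applies covering space theory, and passes to a limit.
* **Fillastre and Schlenker** give the shorter proof. They place the faces of $P$ and follow their images around each vertex to close up a new polygon. They identify this polygon with a face of $P^*$ by comparing sides and angles. They state that all the interiors are disjoint "by construction", the case of two adjacent faces of $P$ being proved in their Lemma 2.2. Covering then follows from the Gauss–Bonnet identity $\operatorname{Area}P+\operatorname{Area}P^*=4\pi$.

The tiles below are those of [2, 5]. What is new is the proof that they tile, which is all of Section 3. Instead of fitting tiles together, we fix a point $u\in S^2$ and find the tile containing it. If $Q$ is the solid polyhedron and $Q^*$ its dual, this means solving
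$$x\in Q,\qquad xu\in Q^*.$$
The normal to a separating hyperplane is a solution, which gives covering. Adding two inequalities gives disjointness for all pairs of tiles at once. The argument does not examine how tiles meet along edges or around vertices, and the area identity becomes a consequence of the theorem.

Three ingredients have precedents. The existence step is the conic form of the fact that a symmetric zero-sum game has value zero (see [3]); we prove it directly. The disjointness step extends the sign argument of [2, Lemma 2.2]. The edge calculation in Section 4, which here serves only to describe the finished tiling, appears in similar form in [2] and [5].

One correction is necessary: **the adjective "non-edge-to-edge" in [5] is false for some $P$.** Part (c) of the theorem proves it in every case where it is true, and a counterexample follows the proof.

## 2. Statement

### Quaternions

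Identify $\mathbb R^4$ with the quaternions, oriented by $1,i,j,k$. Then $S^3$ is the group of unit quaternions, and we put $S^2=S^3\cap 1^\perp$. The rotations of $\mathbb R^4$ are the maps $x\mapsto pxq$ with $p,q\in S^3$. Every $u\in S^2$ satisfies $u^2=-1$, so
$$\langle xu,y\rangle=-\langle x,yu\rangle,\qquad\text{and in particular}\qquad \langle x,xu\rangle=0. \tag{1}$$

### Polyhedra

As in [5, §3], a *convex polyhedron* is a set $Q=C\cap S^3$, where $C\subset\mathbb R^4$ is a convex polyhedral cone that has nonempty interior and contains no line. Put
$$C^*=\{\nu:\langle x,\nu\rangle\le 0\text{ for all }x\in C\},\qquad Q^*=C^*\cap S^3.$$
Then $P=\partial Q$ is a *convex polyhedral sphere* and $P^*=\partial Q^*$ is its *dual*.

We use two textbook facts.

* **Separation** [7, §11]. If two convex cones have nonempty, disjoint interiors, then some nonzero linear functional is $\le0$ on the first and $\ge0$ on the second.
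* **Polarity** [4, §3.4]. The set $Q^*$ is a convex polyhedron and $C^{**}=C$. The map $c\mapsto c^*=Q^*\cap c^\perp$ is an inclusion-reversing bijection from the vertices, edges and faces of $P$ to the faces, edges and vertices of $P^*$. Its inverse is given by $c=Q\cap(c^*)^\perp$.

A linear functional that is $\le 0$ on a convex cone and vanishes at a relative interior point vanishes on the whole cone. So if $x\in Q$ and $\nu\in Q^*$ are orthogonal, then $x\in P$, and
$$x\in\operatorname{relint}c\ \Longrightarrow\ \nu\in c^*,\qquad\quad \nu\in\operatorname{relint}c^*\ \Longrightarrow\ x\in c. \tag{2}$$

The exterior dihedral angle of $P$ at an edge $e$ is the length $|e^*|$. That of $P^*$ at $e^*$ is $|e|$.

### The tiles

For orthogonal $x,\nu\in S^3$, the quaternions $x^{-1}\nu$ and $\nu x^{-1}$ lie in $S^2$, so each equals minus its inverse. Following [5], put
$$\omega(x,\nu)=x^{-1}\nu=-\nu^{-1}x,\qquad \omega'(x,\nu)=\nu x^{-1}=-x\nu^{-1}.$$
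We *place* each face $f$ of $P$ in $S^2$ by $x\mapsto\omega(x,f^*)$, and each face $v^*$ of $P^*$ by $\nu\mapsto\omega(v,\nu)$. The images are the *tiles*
$$T_f=-(f^*)^{-1}f,\qquad T_v=v^{-1}v^*.$$
Using $\omega'$ gives a second family of tiles.

A unit vector $n$ orients the great sphere $S^3\cap n^\perp$: a tangent basis $(\xi,\eta)$ at $x$ is positive if $\det(x,\xi,\eta,n)>0$. As in [5], orient $f$ by its outward normal $f^*$, and $v^*$ by its inward normal $-v$. Orient $S^2$ by $-1$, which gives its usual orientation seen from outside.

Each placement is multiplication by a unit quaternion and sends the orienting normal to $-1$. So every placement is an orientation-preserving isometry.

Two faces with a common edge are *slid to the right by $\theta$* if both of the following hold.

* Their tiles lie on opposite sides of a great circle containing both images of the edge.
* Looking across this circle from either tile, the far image of each point of the edge lies a distance $\theta$ to the right of its near image.

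Sliding to the left is defined in the same way. A tiling is *edge-to-edge* if, whenever two tiles intersect in a nondegenerate arc, that arc is a side of both.

**Theorem.** *Let $P$ be any convex polyhedral sphere in $S^3$.*

**(a)** *In each of the two families, the tiles cover $S^2$ and have pairwise disjoint interiors.*

**(b)** *For $\omega$, adjacent faces of $P$ are slid to the right and adjacent faces of $P^*$ to the left, in each case by their exterior dihedral angle. For $\omega'$, left and right are exchanged. Among orientation-preserving isometric placements, these rules determine those of $P$, and those of $P^*$, each up to a rotation of $S^2$.*

**(c)** *Each tiling is non-edge-to-edge if and only if $|e|\neq|e^*|$ for at least one edge $e$ of $P$.*

Part (a) consists of assertions (1) and (2) of [5, Theorem 7.2], Ito's precise form of his main theorem. Part (b) is the description of the two canonical tilings in his introduction.

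It suffices to treat $\omega$. Indeed, $\omega'(x,\nu)=-\omega(\bar x,\bar\nu)$, so the second family for $P$ is the antipodal image of the first family for the mirror image $\bar P$. The antipodal map of $S^2$ is an isometry that exchanges left and right.

## 3. The tiles form a tiling: proof of (a)

Given $u\in S^2$, call $x$ a *solution* if $x\in Q$ and $xu\in Q^*$. Since $x\perp xu$ and $\omega(x,xu)=u$, the definition of the tiles gives
$$u\in T_v\iff v\text{ is a solution},\qquad u\in T_f\iff xu=f^*\text{ for some solution }x. \tag{3}$$

**Every $u$ has a solution.** If $x\in\operatorname{int}C$, the nonzero functional $\langle\,\cdot\,,xu\rangle$ vanishes at $x$, so it changes sign on $C$, and $xu\notin C^*$. The cones $C^*$ and $Cu$ therefore have disjoint interiors. By separation, there is a unit vector $w$ with
$$\langle w,\nu\rangle\le 0\le\langle w,xu\rangle\qquad\text{for all }\nu\in C^*,\ x\in C.$$
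The first inequality says $w\in C^{**}=C$. By (1), the second says $wu\in C^*$. So $w$ is a solution.

**Covering.** Let $x$ be a solution for $u$. Since $x\perp xu$, we have $x\in P$. If $x$ is a vertex or is interior to a face, then $u$ lies in a tile by (2) and (3).

Otherwise $x=\alpha v+\beta v'$, where $\alpha,\beta>0$ and $v,v'$ are the ends of an edge. Then (2) and (1) give
$$0=\langle xu,v'\rangle=\alpha\langle u,v^{-1}v'\rangle .$$
As $v^{-1}v'$ is not real, this confines $u$ to one great circle for each edge. The union of the tiles is closed and contains the complement of these finitely many circles, so it is all of $S^2$.

**Disjointness.** Let $u$ be interior to a tile. Then it has a solution $x$ such that either

1. $x\in\operatorname{relint}f$ and $xu=f^*$, if the tile is $T_f$; or
2. $x=v$ and $xu\in\operatorname{relint}v^*$, if the tile is $T_v$.

Let $y$ be any solution for $u$. The numbers $\langle x,yu\rangle$ and $\langle y,xu\rangle$ are both $\le0$, and their sum is $0$ by (1). Hence both vanish. By (2), we get $yu=f^*$ in the first case and $y=v$ in the second. In both cases $y=x$.

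So $x$ is the only solution, and exactly one of $x\in P$ and $xu\in P^*$ is a vertex. By (3), $u$ lies in only one tile. ∎

## 4. How the tiles meet: proofs of (b) and (c)

Fix an edge $e$ of $P$, and put $a=|e|$ and $b=|e^*|$. Both lie in $(0,\pi)$.

Rotating $P$ by $x\mapsto pxq$ changes $\omega$ to $q^{-1}\omega q$, so it only rotates the tiling. The edges $e$ and $e^*$ span orthogonal planes. Choosing the direction of $e^*$ suitably, we may therefore assume
$$e=\{\exp(is):0\le s\le a\},\qquad e^*=\{\gamma(t):0\le t\le b\},\qquad\text{where }\gamma(t)=\exp(it)\,j .$$
Take $i$ as the north pole of $S^2$. Then $\gamma(t)=j\cos t+k\sin t$ runs eastward along the equator, and
$$\omega(\exp(is),\gamma(t))=\gamma(t-s). \tag{4}$$

The ends of $e$ are $v_0=1$ and $v_1=\exp(ia)$. The faces $f_0,f_1$ containing $e$ have outward normals $n_0=\gamma(0)$ and $n_1=\gamma(b)$. The four corresponding tiles lie as follows.

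| Tile | Placement of $e$ or $e^*$ | Resulting side | Closed hemisphere |
|---|---|---|---|
| $T_{f_0}$ | $\exp(is)\mapsto\gamma(-s)$ | $\gamma[-a,0]$ | south |
| $T_{f_1}$ | $\exp(is)\mapsto\gamma(b-s)$ | $\gamma[b-a,b]$ | north |
| $T_{v_0}$ | $\gamma(t)\mapsto\gamma(t)$ | $\gamma[0,b]$ | south |
| $T_{v_1}$ | $\gamma(t)\mapsto\gamma(t-a)$ | $\gamma[-a,b-a]$ | north |

The middle columns come from (4). For the last column, note that $v_0^{-1}v_1=\exp(ia)$ and $n_1^{-1}n_0=\exp(ib)$. Together with (1), this gives, for $u\in S^2$,
$$\langle v_0u,v_1\rangle=-\langle v_1u,v_0\rangle=\langle u,i\rangle\sin a,$$
$$\langle n_1u,n_0\rangle=-\langle n_0u,n_1\rangle=\langle u,i\rangle\sin b .$$
If $u\in T_{v_r}$, then $v_ru\in Q^*$, so $\langle v_ru,v_{1-r}\rangle\le0$. If $u\in T_{f_r}$, then $-n_ru\in Q$, so $\langle n_ru,n_{1-r}\rangle\ge0$. These inequalities give the four hemispheres in the table.

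**Proof of (b).** An observer facing north has east on the right. So the table shows that $f_0,f_1$ are slid to the right by $b$, and that $v_0^*,v_1^*$ are slid to the left by $a$.

Once one face is placed, the sliding rule prescribes the placement of each neighbour on their common edge. An orientation-preserving isometry of a face into $S^2$ is determined by its restriction to an edge. Any two faces of $P$, or of $P^*$, are joined by a chain of neighbours, so uniqueness follows. ∎

**Proof of (c).** Suppose $a\ne b$ for some edge. By the table, $T_{f_1}\cap T_{v_0}$ is an arc of length $\min(a,b)$. It lies in a side of length $a$ of the first tile and in a side of length $b$ of the second. It is a proper part of the longer side, so the tiling is non-edge-to-edge.

Suppose instead that $a=b$ for every edge. Every side $\sigma$ of every tile $T$ occurs in the table of some edge. So $\sigma$ is also a whole side of a tile $T'$ in the opposite hemisphere, and $T\cap T'=\sigma$. The tiles $T$ and $T'$ cover a neighbourhood of each relative interior point of $\sigma$, so by (a) no third tile contains such a point. Any arc shared by two tiles contains a relative interior point of some side. Hence the tiling is edge-to-edge. ∎

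**The exception in (c) occurs.** Let $Q$ be the tetrahedron with vertices $1,i,j,k$. Then $Q^*=-Q$, and $|e|=|e^*|=\pi/2$ for every edge. Every placement is multiplication by one of $\pm1,\pm i,\pm j,\pm k$, so each of the eight tiles is a triangle with vertices in $\{\pm i,\pm j,\pm k\}$. Both canonical tilings are therefore the tiling of $S^2$ by its eight coordinate octants, which is edge-to-edge.

## References

[1] C. Adams, C. Edgar, P. Hollander and L. Jacoby, *The non-edge-to-edge tilings of the sphere by regular polygons*, Discrete Comput. Geom. 72 (2024).

[2] F. Fillastre and J.-M. Schlenker, *Flippable tilings of constant curvature surfaces*, Illinois J. Math. 56 (2012), 1213–1256. Numbering as in arXiv:1012.1594.

[3] D. Gale, H. W. Kuhn and A. W. Tucker, *On symmetric games*, in Contributions to the Theory of Games I, Ann. of Math. Studies 24, Princeton University Press, 1950.

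[4] B. Grünbaum, *Convex Polytopes*, 2nd ed., Springer, 2003.

[5] K. Ito, *Convex polyhedra in the 3-sphere and tilings of the 2-sphere*, arXiv:2204.04592 (2022).

[6] G. Mess, *Lorentz spacetimes of constant curvature*, Geom. Dedicata 126 (2007), 3–45.

[7] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
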